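\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\zlb}{\overline{\mathbb{Z}}_\ell}
\newcommand{\flb}{\overline{\mathbb{F}}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\rl}{\mathbf{r}_\ell}
\newcommand{\h}{\varphi}

\title[Modular rigidity over function fields]
{A short proof of modular rigidity for $\GL_n$ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

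\begin{document}

\begin{abstract}
Consider two cuspidal automorphic representations of $\GL_n$ over a function
field whose Satake parameters are integral and congruent mod $\ell$ almost
everywhere. Matringe, M\'inguez and S\'echerre proved that, at every place,
their local components are integral and have the same generic factor mod
$\ell$. We give a short proof, which uses neither Galois representations nor
the integral Bernstein centre. The global step is a finite Fourier expansion
combined with weak approximation. The local step shows that a single integral
Whittaker function generates a lattice and determines the generic factor.
\end{abstract}

\keywords{Strong multiplicity one, congruences, Whittaker functions,
integral structures, function fields}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a global field, with ad\`ele ring $\A$, and let $n\geqslant1$.
According to the classical rigidity theorem \cite{PS,Cogdell}, a cuspidal
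automorphic representation of $\GL_n(\A)$ can be recovered from almost all of
its Satake parameters. This note concerns what can be recovered when these
parameters are only known modulo a prime number $\ell$.

\subsection{}
Choose a field isomorphism $\iota:\CC\to\qlb$. We denote by $\zlb$ the
valuation ring of $\qlb$, by $\m$ its maximal ideal and by $\flb$ the quotient
$\zlb/\m$. Given cuspidal automorphic representations $\Pi_1,\Pi_2$ of
$\GL_n(\A)$ and a finite place $v$, put
\[
\pi_{i,v}=\Pi_{i,v}\otimes_{\CC,\iota}\qlb,\qquad i=1,2.
\]
Call a Satake parameter \emph{integral} if it has a representative in
$\GL_n(\zlb)$, that is, if its characteristic polynomial lies in $\zlb[X]$ and
has a unit as constant term. Call two integral parameters \emph{congruent} if
these polynomials have the same image in $\flb[X]$.

\begin{ques}
If the Satake parameters of $\pi_{1,v}$ and $\pi_{2,v}$ are integral and
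congruent for almost all $v$, how are $\pi_{1,w}$ and $\pi_{2,w}$ related at
the other finite places $w\nmid\ell$?
\end{ques}

For regular algebraic representations over totally real or CM fields, subject
to a duality condition, an answer was obtained by M\'inguez and S\'echerre by
means of Galois representations (\cite{MS} Theorem 8.2). The duality condition
is removed in \cite{MMS} \S4.2.

\subsection{}
In the rest of the note, $k$ is a function field of characteristic
$p\neq\ell$. The answer is then the following theorem of Matringe, M\'inguez
and S\'echerre (\cite{MMS} Theorems 1.3 and 4.5). The terms used in it are
recalled in \S\ref{defint} and \S\ref{defgen}.

\begin{theo}\label{main}
Let $\Pi_1,\Pi_2$ be cuspidal automorphic representations of $\GL_n(\A)$.
Assume that, for all $v$ outside a finite set $S$ of places, $\pi_{1,v}$ and
$\pi_{2,v}$ are unramified, with integral and congruent Satake parameters.
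Then, for every place $w$ of $k$:
\begin{enumerate}
\item both $\pi_{1,w}$ and $\pi_{2,w}$ are integral,
\item each of the reductions $\rl(\pi_{1,w})$ and $\rl(\pi_{2,w})$ has exactly
one generic irreducible factor, counted with multiplicity,
\item these two generic factors are isomorphic.
\end{enumerate}
\end{theo}

The September 2024 version of \cite{MMS} does not explicitly ask for the
constant terms to be units. The condition is intended there, since the
hypothesis is said to be equivalent to the integrality of the $\pi_{i,v}$ for
$v\notin S$, and the abstract of a later version does require integral
parameters. We check in Remark \ref{unit} that the conclusion is false whenever
the condition fails, so that no case is lost by imposing it.

Two proofs are indicated in \cite{MMS}. One goes through Lafforgue's global
Langlands correspondence \cite{Lafforgue}. The other adapts
Piatetski-Shapiro's proof of rigidity. It obtains integrality from the theory
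of the integral Bernstein centre and of co-Whittaker modules \cite{Helm,HM},
together with a theorem of Dat on Jacquet modules \cite{Dat}. It then finds the
generic factor by using Vign\'eras' theorem on Whittaker lattices
(\cite{Vigw} Theorem 2) and a multiplicity result for induced representations
mod $\ell$. We keep the plan of this second proof, but need none of the results
just listed.

\subsection{}
Our local ingredient is Proposition \ref{local}. Suppose that the Whittaker
model of a generic irreducible representation $\pi$ contains \emph{one}
$\zlb$-valued function $W$ with $W(1)=1$. Then $\pi$ is integral, and
$\rl(\pi)$ has a single generic factor, which depends only on $W$ mod $\m$.
Integrality comes from the Cartan decomposition and the Cayley--Hamilton
theorem. By comparison, the criterion of \cite{MMS} Proposition 1.5 requires
\emph{every} integral compactly supported Kirillov function to extend
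integrally.

\subsection{}
Our global ingredient is Proposition \ref{global}. It says that integrality and
congruences for the Whittaker function of a cusp form can be tested on the
elements which are mirabolic at the places of $S$. In \cite{MMS} they are
tested on elements which are mirabolic at all places, up to the centre, and
this makes a separate study of central characters necessary. Leaving the
components outside $S$ free removes that step.

\subsection{}
To deduce the theorem, we take spherical Whittaker functions outside $S$, and
Whittaker functions which agree on the mirabolic subgroup at the places of $S$.
The global ingredient shows that they are integral and congruent everywhere,
and the local ingredient concludes.

This choice of vectors, Lemma \ref{spherical}, and the idea of reading the
generic factor from a congruence of Whittaker functions are taken from
\cite{MMS}, which builds on \cite{PS}. The expansion in Section \ref{secglobal}
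is that of Piatetski-Shapiro and Shalika \cite{PS,Shalika}, and its finiteness
over function fields is pointed out in \cite{FGKV} \S2.3. Our use of weak
approximation is familiar from proofs of rigidity and of converse theorems
\cite{Cogdell}. The commuting operators in Lemma \ref{lattice} are those of
Bernstein's proof of uniform admissibility \cite{Bernstein}. Over a discrete
valuation ring, the passage from boundedness to lattices is standard, as is the
use of twisted coinvariants to count generic factors (see \cite{Vigb,Vigw}).

Apart from the definition of $\rl$, we rely only on classical facts about
complex representations. They are stated in \S\ref{defgen}, \S\ref{shintani}
and \S\ref{globalnot}.

\section{Local considerations}

Let $F$ be a non-Archimedean local field of residue characteristic $p\neq\ell$,
with valuation ring $\Oo$, uniformizer $\varpi$ and residue field of order $q$.
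In $G=\GL_n(F)$, consider the upper unitriangular subgroup $N$, the mirabolic
subgroup $P$ (the stabilizer of the row vector $(0,\dots,0,1)$) and
$K_0=\GL_n(\Oo)$. For $a\in\ZZ^n$, put
$\varpi^a=\mathrm{diag}(\varpi^{a_1},\dots,\varpi^{a_n})$. The set
\[
\Delta^+=\{\varpi^a : a_1\geqslant\dots\geqslant a_n\}
\]
is a finitely generated commutative monoid. We fix a non-trivial smooth
character $\psi:F\to\qlb^\times$ and set
$\psi(u)=\psi(u_{1,2}+\dots+u_{n-1,n})$ for $u\in N$. Its values are roots of
unity of $p$-power order. All representations are smooth.

\subsection{}\label{defint}
Let $(\pi,V)$ be an irreducible $\qlb$-representation of $G$. A \emph{lattice}
in $V$ is the $\zlb$-span of a basis, and $\pi$ is \emph{integral} if it has a
$G$-stable lattice $L$. In that case $L/\m L$ has finite length, and its
semisimplification $\rl(\pi)$ is independent of $L$ (\cite{Vigw} Theorem 1).

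\subsection{}\label{defgen}
For a smooth $\zlb[N]$-module $M$, let $M_\psi$ be its quotient by the
submodule spanned by the elements $ux-\psi(u)x$, for $u\in N$ and $x\in M$. The
functor $M\mapsto M_\psi$ is exact. Indeed, $N$ is an increasing union of
pro-$p$-groups, and the coinvariants under each of them are cut out by an
averaging idempotent, as $p$ is a unit in $\zlb$. An irreducible representation
$\pi$ of $G$ over $\qlb$ or $\flb$ is \emph{generic} if $\pi_\psi\neq0$.

Let $\pi$ be a generic irreducible $\qlb$-representation. Like every
irreducible representation, it is admissible. We will use two results of
Gelfand and Kazhdan (see \cite{BZ} \S5).
\begin{itemize}
\item[(W1)] The space $\pi_\psi$ is a line. Thus $\pi$ has a unique model
$\Ww(\pi,\psi)$ consisting of functions $W:G\to\qlb$ with $W(ug)=\psi(u)W(g)$
for $u\in N$, on which $G$ acts by right translation, and $W\mapsto W(1)$
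identifies $\Ww(\pi,\psi)_\psi$ with $\qlb$.
\item[(W2)] Every function in the compactly induced representation
$\ind_N^P(\psi)$ is the restriction to $P$ of an element of $\Ww(\pi,\psi)$.
\end{itemize}
Note that $\ind_N^P(\psi)$ contains a $\zlb$-valued function $f$ with $f(1)=1$.
To get one, take a compact open subgroup $C$ of $P$ such that $\psi$ is trivial
on $N\cap C$, put $f(uc)=\psi(u)$ for $u\in N$ and $c\in C$, and extend by
zero.

\subsection{}
We keep $\pi$ generic irreducible, and write $V=\Ww(\pi,\psi)$.

\begin{lemm}\label{lattice}
If $W\in V$ is non-zero and $\zlb$-valued, then the $\zlb[G]$-module $L$
generated by $W$ is a lattice in $V$.
\end{lemm}

\begin{proof}
All functions in $L$ are $\zlb$-valued, and $L$ spans $V$ by irreducibility.
For $r\geqslant1$, let $K_r=1+\varpi^r\mathrm{M}_n(\Oo)$, a normal pro-$p$
subgroup of $K_0$. The projector $e_r:V\to V^{K_r}$ given by averaging over
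$K_r$ preserves $L$. Choose $r_0\geqslant 1$ such that $K_{r_0}$ fixes $W$. We
first show that $L^{K_r}=e_rL$ is finitely generated for $r\geqslant r_0$.

Write $K=K_r$ and $e=e_r$. For $t\in\Delta^+$, let $T_t$ be the endomorphism
$f\mapsto etf$ of the finite-dimensional space $V^K$. If $B^-$ is the lower
triangular subgroup, then $K=(K\cap N)(K\cap B^-)$. For $t,t'\in\Delta^+$, both
$t(K\cap N)t^{-1}$ and $t'^{-1}(K\cap B^-)t'$ lie in $K$. Hence
$tKt'\subseteq Ktt'K$, and therefore
\[
T_tT_{t'}=T_{tt'}.
\]
The $\zlb$-span $R$ of the $T_t$ is thus a commutative algebra, generated by
finitely many of them.

Let $c$ be an eigenvalue of $T_t$. After scaling, it has an eigenvector $f$ in
$L$. The function $c^jf=T_t^jf$ belongs to $L$, hence is $\zlb$-valued, for
every $j\geqslant0$. This forces $c\in\zlb$. By the Cayley--Hamilton theorem,
each $T_t$ is integral over $\zlb$, so $R$ is a finitely generated
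$\zlb$-module. Now $G=K_0\Delta^+K_0$, and $e$ commutes with $K_0$. We get
\[
L^K=eL=\sum_{x,y\in K_0/K}xRyW,
\]
which is finitely generated.

Finally, $L$ is the direct sum of $L^{K_{r_0}}$ and of the modules
$(1-e_r)L^{K_{r+1}}$ for $r\geqslant r_0$. Each summand is finitely generated
and torsion-free over the valuation ring $\zlb$, hence free. So $L$ is free,
and any basis of $L$ is a basis of $V$.
\end{proof}

\begin{prop}\label{local}
Suppose that $W\in\Ww(\pi,\psi)$ is $\zlb$-valued and that $W(1)=1$. Then $\pi$
is integral, and $\rl(\pi)$ has exactly one generic irreducible factor, counted
with multiplicity. Up to isomorphism, this factor depends only on the function
$\overline W:G\to\flb$ obtained by reducing $W$ mod $\m$.
\end{prop}

\begin{proof}
Lemma \ref{lattice} provides the $G$-stable lattice $L=\zlb[G]W$. By exactness
and (W1), evaluation at $1$ embeds $L_\psi$ in $\qlb$. The image is $\zlb$,
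because $L$ consists of $\zlb$-valued functions and $W(1)=1$. It follows that
\[
(L/\m L)_\psi=L_\psi/\m L_\psi\simeq\flb.
\]
By exactness again, a composition series of $L/\m L$ has exactly one generic
factor $\rho$.

Let $M$ be the $\flb$-span of the right translates of $\overline W$. Reducing
the values of functions makes $M$ a quotient of $L/\m L$, and evaluation at $1$
shows that $M_\psi\neq0$. So $\rho$ is the unique generic composition factor of
$M$, and $M$ is defined in terms of $\overline W$ alone.
\end{proof}

\subsection{}\label{shintani}
Suppose now that $\psi$ is unramified (trivial on $\Oo$, non-trivial on
$\varpi^{-1}\Oo$) and that the generic representation $\pi$ is unramified, with
Satake parameter $\mu=(\mu_1,\dots,\mu_n)$. By Shintani's formula
\cite{Shintani}, $\Ww(\pi,\psi)$ contains a right $K_0$-invariant function
$W_\pi$ such that
\begin{equation}\label{formula}
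W_\pi(\varpi^a)=
\begin{cases}
q^{\sum_j a_j(j-(n+1)/2)}\,s_a(\mu)&\text{if $\varpi^a\in\Delta^+$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Here the Schur function $s_a$ is a symmetric Laurent polynomial with
coefficients in $\ZZ$, and $q^{1/2}$ is the image under $\iota$ of the positive
square root. In particular, $W_\pi(1)=1$.

\begin{lemm}\label{spherical}
If $\pi_1,\pi_2$ are generic and unramified, with integral and congruent Satake
parameters, then $W_{\pi_1}$ and $W_{\pi_2}$ are $\zlb$-valued and congruent
mod $\m$.
\end{lemm}

\begin{proof}
Write $\prod_j(X-\mu_j)=X^n+c_1X^{n-1}+\dots+c_n$. Then $s_a(\mu)$ is a
universal polynomial over $\ZZ$ in $c_1,\dots,c_n$ and $c_n^{-1}$. As $q^{1/2}$
and the values of $\psi$ are units, the claim follows from \eqref{formula} and
the Iwasawa decomposition $G=\bigcup_aN\varpi^aK_0$.
\end{proof}

\section{Global considerations}\label{secglobal}

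\subsection{}\label{globalnot}
From here on, $G=\GL_n$, $N$ and $P$ denote algebraic groups over the function
field $k$, and $N_{m,n-m}$ is the unipotent radical of the standard parabolic
subgroup of type $(m,n-m)$. If $U$ is one of the unipotent groups occurring
below, the compact space $[U]=U(k)\backslash U(\A)$ carries its invariant
probability measure. All our integrals are finite sums with rational weights,
so we may identify $\CC$ with $\qlb$ through $\iota$.

By a \emph{cusp form} we mean a function $\h:G(k)\backslash G(\A)\to\qlb$ which
is right invariant under an open subgroup and satisfies
$\int_{[N_{m,n-m}]}\h(ug)\,du=0$ for all $g$ and $0<m<n$. No central character
is required. Fix a non-trivial smooth character $\psi=\prod_v\psi_v$ of $\A/k$,
view it as a character of $N(\A)$ as in the local case, and put
\[
W_\h(g)=\int_{[N]}\psi(u)^{-1}\h(ug)\,du.
\]
We will use the factorization of Whittaker models (\cite{Shalika}; see also
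\cite{Cogdell} Lecture 4).
\begin{itemize}
\item[(W3)] The local components $\pi_v$ of a cuspidal automorphic
representation $\Pi$ are generic. Given functions $W_v\in\Ww(\pi_v,\psi_v)$,
equal to $W_{\pi_v}$ for almost all $v$, there is a cusp form $\h\in\Pi$ such
that $W_\h(g)=\prod_vW_v(g_v)$ for all $g\in G(\A)$.
\end{itemize}

\subsection{}
For a finite set $S$ of places, let $G^S$ be the group of all $g\in G(\A)$ such
that $g_v=1$ for $v\in S$.

\begin{prop}\label{global}
Let $\h$ be a cusp form and $I$ be an ideal of $\zlb$. If $W_\h$ is $I$-valued
on $P(k)G^S$, then it is $I$-valued on $G(\A)$.
\end{prop}

\begin{proof}
For $1\leqslant m\leqslant n$, let $U_m$ be the group of matrices in $N$ whose
upper left $m\times m$ block is the identity, and put
\[
\h_m(g)=\int_{[U_m]}\psi(u)^{-1}\h(ug)\,du.
\]
Thus $\h_1=W_\h$ and $\h_n=\h$.

Let $m<n$. Embed $\GL_m$ in $P$ as the upper left block. For a column vector
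$y$ of size $m$, let $x(y)\in N$ be the matrix which has $y$ above the diagonal
in column $m+1$, and no other non-zero entry off the diagonal. The group $U_m$
is the semidirect product of $U_{m+1}$ by the group of the $x(y)$, so
\begin{equation}\label{down}
\h_m(g)=\int_{(\A/k)^m}\psi(y_m)^{-1}\h_{m+1}(x(y)g)\,dy.
\end{equation}
Here $\h_{m+1}$ is left invariant under $x(k^m)$ and $\GL_m(k)$, because these
groups of rational points normalize $U_{m+1}$ and fix the character $\psi$ of
$U_{m+1}(\A)$.

The function $y\mapsto\h_{m+1}(x(y)g)$ is locally constant on the compact group
$(\A/k)^m$, which is killed by $p$. It therefore factors through a finite
$p$-group. In particular, only finitely many of its Fourier coefficients
\[
c(\xi)=\int_{(\A/k)^m}\psi(\xi y)^{-1}\h_{m+1}(x(y)g)\,dy,
\]
indexed by the row vectors $\xi\in k^m$, are non-zero, and their sum is
$\h_{m+1}(g)$. The coefficient $c(0)$ is the integral of $\h(ug)$ over $[U_m]$
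against a character which is trivial on the normal subgroup $N_{m,n-m}(\A)$. It
vanishes by cuspidality. If $\xi\neq0$, choose $\gamma_\xi\in\GL_m(k)$ with
last row $\xi$. Since $\gamma_\xi x(y)=x(\gamma_\xi y)\gamma_\xi$, the change
of variable $y\mapsto\gamma_\xi^{-1}y$ and \eqref{down} give
$c(\xi)=\h_m(\gamma_\xi g)$. We obtain the \emph{finite} sum
\begin{equation}\label{up}
\h_{m+1}(g)=\sum_{\xi\neq0}\h_m(\gamma_\xi g),\qquad\gamma_\xi\in P(k).
\end{equation}

By assumption, $\h_1$ is $I$-valued on $P(k)G^S$. By \eqref{up}, so are
$\h_2,\dots,\h_n$. Thus $\h$ is $I$-valued on $G(k)G^S$. Since $G$ is open in
the affine space of matrices, weak approximation for $k$ shows that $G(k)$ is
dense in $\prod_{v\in S}G(k_v)$, that is, $G(k)G^S$ is dense in $G(\A)$. Being
locally constant, $\h=\h_n$ is $I$-valued on $G(\A)$.

Finally, \eqref{down} is an average over a finite $p$-group, and $p$ is a unit
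in $\zlb$. Hence $\h_{n-1},\dots,\h_1$ are in turn $I$-valued on $G(\A)$.
\end{proof}

\section{Modular rigidity}

\subsection{}
We prove Theorem \ref{main}. Enlarge $S$ so that $\psi_v$ is unramified for
$v\notin S$, and choose $W_{i,v}\in\Ww(\pi_{i,v},\psi_v)$ for $i=1,2$ as
follows.
\begin{itemize}
\item For $v\notin S$, take the spherical functions $W_{\pi_{i,v}}$. By Lemma
\ref{spherical}, they are $\zlb$-valued and congruent mod $\m$ on $G(k_v)$.
\item For $v\in S$, use (W2) to extend to $G(k_v)$ one and the same
$\zlb$-valued function $f_v\in\ind_{N(k_v)}^{P(k_v)}(\psi_v)$ with $f_v(1)=1$.
\end{itemize}
In both cases $W_{i,v}(1)=1$. By (W3), there are cusp forms $\h_i\in\Pi_i$ with
$W_{\h_i}=\prod_vW_{i,v}$. For $g\in P(k)G^S$, we have
\[
W_{\h_i}(g)=\prod_{v\in S}f_v(g_v)\prod_{v\notin S}W_{\pi_{i,v}}(g_v),
\]
where almost all factors equal $1$. So $W_{\h_1}$ and $W_{\h_2}$ are
$\zlb$-valued and congruent mod $\m$ on $P(k)G^S$. Apply Proposition
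\ref{global} to $\h_1$ and $\h_2$ with $I=\zlb$, and to $\h_1-\h_2$ with
$I=\m$. It shows that the same holds on $G(\A)$.

Now let $w$ be any place. The restriction of $W_{\h_i}$ to $G(k_w)$ is
$W_{i,w}$. The functions $W_{1,w}$ and $W_{2,w}$ are therefore $\zlb$-valued,
take the value $1$ at the identity, and have the same reduction mod $\m$. All
three assertions of the theorem follow from Proposition \ref{local}. \qed

\subsection{}
We end with the condition on constant terms mentioned after Theorem \ref{main}.

\begin{rema}\label{unit}
Assume only that, for $v\notin S$, the two characteristic polynomials lie in
$\zlb[X]$ and are congruent mod $\m$. Let $\omega_i$ be the central character
of $\Pi_i$. Its $\ell$-adic absolute value is trivial on the compact group of
id\`ele classes of degree $0$, so it equals $b_i^{\deg}$ for some real number
$b_i>0$. At a place $v\notin S$ with uniformizer $\varpi_v$, the constant term
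is $(-1)^n\omega_i(\varpi_v)$, of absolute value $b_i^{\deg v}$. As the two
constant terms are congruent, there are only two possibilities.
\begin{itemize}
\item Either $b_1=b_2=1$. Then all the constant terms are units, and Theorem
\ref{main} applies.
\item Or $b_1,b_2<1$. Then, at every place $w$, the central element
$\varpi_w^{-1}$ acts on $\pi_{i,w}$ by a scalar outside $\zlb$, so $\pi_{i,w}$
is not integral.
\end{itemize}
The second case does occur: take $n=1$ and let $\Pi_1=\Pi_2$ be the character
$x\mapsto\ell^{\deg x}$, whose polynomials are $X-\ell^{\deg v}$. The condition
on constant terms is thus necessary, and it is enough to check it at one place
outside $S$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Bernstein} I.~N.~Bernstein, \emph{All reductive $p$-adic groups are
tame}, Funct. Anal. Appl. \textbf{8} (1974), 91--93.

\bibitem{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Representations of the
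group $GL(n,F)$ where $F$ is a non-Archimedean local field}, Russian Math.
Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem{Cogdell} J.~W.~Cogdell, \emph{Lectures on $L$-functions, converse
theorems, and functoriality for $\GL_n$}, in Lectures on automorphic
$L$-functions, Fields Inst. Monogr. \textbf{20}, Amer. Math. Soc., 2004.

\bibitem{Dat} J.-F.~Dat, \emph{$\nu$-tempered representations of $p$-adic
groups, I: $\ell$-adic case}, Duke Math. J. \textbf{126} (2005), 397--469.

\bibitem{FGKV} E.~Frenkel, D.~Gaitsgory, D.~Kazhdan and K.~Vilonen,
\emph{Geometric realization of Whittaker functions and the Langlands
conjecture}, J. Amer. Math. Soc. \textbf{11} (1998), 451--484.

\bibitem{Helm} D.~Helm, \emph{Whittaker models and the integral Bernstein
center for $\GL_n$}, Duke Math. J. \textbf{165} (2016), 1597--1628.

\bibitem{HM} D.~Helm and G.~Moss, \emph{Converse theorems and the local
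Langlands correspondence in families}, Invent. Math. \textbf{214} (2018),
999--1022.

\bibitem{Lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance
de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem{MMS} N.~Matringe, A.~M\'inguez and V.~S\'echerre, \emph{On modular
rigidity for $\GL_n$}, arXiv:2409.15209 (September 2024). Our numbering and
comparisons refer to this text. A later version, of which only the abstract was
consulted, is at
\url{https://lmv.math.cnrs.fr/wp-content/uploads/2026/01/strongmodl.pdf}.

\bibitem{MS} A.~M\'inguez and V.~S\'echerre, \emph{Local transfer for
quasi-split classical groups and congruences mod $\ell$}, arXiv:2302.04532.

\bibitem{PS} I.~I.~Piatetski-Shapiro, \emph{Multiplicity one theorems}, in
Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math.
\textbf{33}, Part 1, Amer. Math. Soc., 1979, 209--212.

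\bibitem{Shalika} J.~A.~Shalika, \emph{The multiplicity one theorem for
$\GL_n$}, Ann. of Math. \textbf{100} (1974), 171--193.

\bibitem{Shintani} T.~Shintani, \emph{On an explicit formula for class-$1$
``Whittaker functions'' on $GL_n$ over $P$-adic fields}, Proc. Japan Acad.
\textbf{52} (1976), 180--182.

\bibitem{Vigb} M.-F.~Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un
groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progr. Math. \textbf{137},
Birkh\"auser, 1996.

\bibitem{Vigw} M.-F.~Vign\'eras, \emph{On highest Whittaker models and integral
structures}, in Contributions to automorphic forms, geometry, and number
theory, Johns Hopkins Univ. Press, 2004, 773--801.

\end{thebibliography}

\end{document}
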